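# Well-posed formulations for scattering by non-planar fractal screens and general compact sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandler-Wilde and Hewett associated with each bounded planar screen a family of sound-soft and a family of sound-hard scattering formulations, and proved all of them well-posed. We extend both families to every compact set in $\mathbb R^n$, $n\ge2$, with connected complement, and find exactly when their theorem remains true. All members of a family are well-posed if and only if its integral operator is coercive, and this happens if and only if the wavenumber lies below an explicit threshold. For sets of zero volume the sound-soft threshold is infinite. The sound-hard threshold can be finite even for a self-similar set. We construct a topological disc of finite area for which the usual sound-hard problem has no solution, whatever the wavenumber and the non-zero incident wave. Nevertheless, for every compact set with connected complement, limiting absorption gives a well-posed sound-hard problem at almost every wavenumber. This is optimal, since the exceptional set can contain any given null set. Prefractal solutions converge in measure to this solution precisely where it conserves energy.

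## 1. Introduction

We study time-harmonic acoustic waves satisfying
$$\Delta u+k^2u=0 \tag{1.1}$$
in $D:=\mathbb R^n\setminus\Gamma$, where $n\ge2$ and $k>0$. We call $\Gamma$ a *scatterer* if it is compact and $D$ is connected, and a *screen* if in addition its volume $|\Gamma|$ is zero. Given an incident field $u^i$, one seeks an outgoing field $u^s$ such that $u^i+u^s$ satisfies a sound-soft (Dirichlet) or sound-hard (Neumann) condition on $\Gamma$.

For $n=2,3$ and $\Gamma$ contained in the hyperplane $\Gamma_\infty:=\{x_n=0\}$, Chandler-Wilde and Hewett [3] introduced boundary value problems $\mathsf D(V)$ and $\mathsf N(V)$. They are indexed by a closed space $V$ of densities on $\Gamma$, which fixes the meaning of the boundary condition. Their main result [3, Theorems 3.29 and 3.30] is that all these problems, and the equivalent integral equations, are well-posed for all $k$. They also showed that solutions for monotone sequences of regular screens converge [3, §7]. The proofs rest on coercivity of the integral operators, which was obtained from planarity, and they expected an extension to subsets of more general hypersurfaces.

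We remove planarity altogether, and prove the following.

1. For any scatterer, all the problems $\mathsf D(V)$ are well-posed if and only if $k<k_{\mathsf D}(\Gamma)$, and all the problems $\mathsf N(V)$ are well-posed if and only if $k<k_{\mathsf N}(\Gamma)$. The thresholds are given by Rayleigh quotients, and below them the integral operators are coercive (Theorem 4.3). Both thresholds are infinite for every screen contained in the boundary of a bounded $C^0$ open set.
2. For any scatterer and any $V$, the sound-hard scattering problem is well-posed in the sense of limiting absorption for almost every $k$ (Theorem 5.4). Its solution is the finite-energy solution whenever there is one.
3. Solutions for regular approximations of $\Gamma$ converge in measure on a set of wavenumbers if and only if the limiting absorption solution conserves energy almost everywhere on that set (Theorem 6.2).
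4. Neither qualification in item 2 can be dropped. For one topological disc of finite area, no non-zero incident field has a finite-energy solution at any $k$ (Theorem 7.3). For every null set of wavenumbers there is a disc of finite area for which limiting absorption fails throughout that set (Theorem 7.4).

The closest work on the sound-soft case is that of Caetano et al. [1], continued in [2, 4]. It treats arbitrary compact sets with the largest space $V$, and shows that the operator is a compact perturbation of a coercive one. We use that result. To pass from it to coercivity we adapt an argument from the factorisation method [14, Lemma 1.17]. This argument gives no explicit coercivity constant.

For sound-hard scatterers, the existence and stability results of [10, 16, 17, 20] assume *local compactness*, meaning that Rellich's embedding theorem holds on bounded parts of $D$. Hypersingular operators have been constructed on multi-screens by Claeys and Hiptmair [5], whose idea of defining jumps by a quotient we follow, and on boundaries of extension domains in [6, 7].

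Without local compactness, the Neumann Laplacian of a bounded domain can have essential spectrum [11], and even absolutely continuous spectrum [19]. Hempel and Weder [12] studied the consequences for completeness of wave operators. Our examples are built from the classical combs and rooms-and-passages domains used in [11]. The new points are non-existence for all wavenumbers and all incident waves at once, and the realisation of arbitrary null sets as exceptional.

Section 2 introduces the spaces and operators, and §3 the formulations. The thresholds are found in §4. Sections 5 and 6 treat limiting absorption and limiting geometry, and §7 contains the examples.

## 2. Preliminaries

Throughout, $\Gamma$ is a scatterer, $B_r$ is the open ball of radius $r$ about the origin, and $B$ is such a ball containing $\Gamma$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$ or $\ell^2$. The space $W^1(\Omega)$ consists of the $u\in L^2(\Omega)$ with square-integrable gradient in $\Omega$, and $H^s_\Gamma$ of the elements of $H^s(\mathbb R^n)$ supported in $\Gamma$. Dual spaces consist of antilinear functionals. Convergence in $L^2_{\rm loc}(D)$ means convergence on compact subsets of $D$.

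A *cut-off* is a function $\chi\in C_0^\infty(\mathbb R^n)$ with $0\le\chi\le1$ and $\chi=1$ near $\Gamma$. We put $[\Delta,\chi]v:=2\nabla\chi\cdot\nabla v+v\Delta\chi$.

A distribution is *radiating* if it satisfies (1.1) outside a compact set, together with the Sommerfeld condition. Let $\mathcal A$ be convolution with the outgoing fundamental solution. For compactly supported $f$, $\mathcal Af$ is the unique radiating solution of $(\Delta+k^2)v=-f$, and $\mathcal A:H^s_{\rm comp}\to H^{s+2}_{\rm loc}$ is continuous.

If $v$ solves (1.1) in $O\cap D$, where $O$ is an open neighbourhood of $\Gamma$, its *flux into* $\Gamma$ is
$$\alpha(v):=\operatorname{Im}\int\bar v\,\nabla v\cdot\nabla\chi=-\operatorname{Im}\,(\chi v,[\Delta,\chi]v). \tag{2.1}$$
Here $\chi$ is any cut-off supported in $O$. The first expression is independent of $\chi$, and the second is the first with $\chi^2$ in place of $\chi$. If $v$ is a radiating solution in $D$, then $\alpha(v)=-k\|v^\infty\|^2$, where $v^\infty$ is the far-field pattern. By Rellich's lemma this vanishes only if $v=0$ in $D$.

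### 2.1. The space of jumps

Let $\mathbb L:=L^2(\mathbb R^n)\times L^2(\mathbb R^n)^n$. The *jump* of a pair $U=(u,F)\in\mathbb L_{\rm loc}$ is the vector distribution
$$[U]:=\nabla u-F.$$
Let $X:=\{[U]:U\in\mathbb L\}$, with the quotient norm. This is a Hilbert space, continuously embedded in $H^{-1}(\mathbb R^n)^n$. Let $X_\Gamma$ be its subspace of elements supported in $\Gamma$. Thus, for $U\in\mathbb L$, $[U]\in X_\Gamma$ means that $F=\nabla u$ in $D$. For smooth $\chi$ put $\chi\cdot U:=(\chi u,\chi F+u\nabla\chi)$, so that $[\chi\cdot U]=\chi[U]$.

For a closed subspace $V\subset X_\Gamma$ let
$$\mathbb W_V:=\{U\in\mathbb L:[U]\in V\}.$$
Let $\mathbb W^B$ consist of the elements of $\mathbb W_{X_\Gamma}$ that vanish outside $B$. For a screen, $\mathbb W_{X_\Gamma}$ is simply $W^1(D)$, and $X_\Gamma\cong W^1(D)/H^1(\mathbb R^n)$.

For $U=(u,F)$ and $Z=(w,G)$ we set
$$b(U,Z):=(F,G)-k^2(u,w).$$
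If $F$ and $\operatorname{div}F$ are in $L^2_{\rm loc}(\mathbb R^n)$ and $Z\in\mathbb L$ has compact support, we define
$$\langle F,[Z]\rangle:=-(\operatorname{div}F,w)-(F,G). \tag{2.2}$$
This depends only on $[Z]$, since $[Z]=0$ means that $w\in H^1(\mathbb R^n)$ and $G=\nabla w$. Every element of $X_\Gamma$ is the jump of a compactly supported pair.

### 2.2. Potentials and integral operators

The single-layer form on $H^{-1}_\Gamma$ is $a_S(\phi,\psi):=\langle\chi\mathcal A\phi,\psi\rangle$. For $\mu,\nu\in X_\Gamma$ we define the double-layer potential and the hypersingular form by
$$\mathcal D\mu:=-\operatorname{div}\mathcal A\mu,\qquad \mathcal T\mu:=\nabla\mathcal D\mu-\mu,\qquad a_T(\mu,\nu):=\langle\mathcal T\mu,\nu\rangle .$$
If $\mu$ is the jump of a compactly supported pair $(w,G)$, then
$$(\mathcal D\mu,\mathcal T\mu)=(w,G)+(p,\nabla p),\qquad p:=\mathcal A(k^2w+\operatorname{div}G)\in H^1_{\rm loc}(\mathbb R^n).$$
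So this pair lies in $\mathbb L_{\rm loc}$, has jump $\mu$, and depends continuously on $\mu$. Also $\operatorname{div}\mathcal T\mu=-k^2\mathcal D\mu$. Hence $a_T$ is bounded, and for compactly supported $Z\in\mathbb W_{X_\Gamma}$,
$$a_T(\mu,[Z])=-b\big((\mathcal D\mu,\mathcal T\mu),Z\big). \tag{2.3}$$

Fix a cut-off $\chi$ supported in $B$ and let $\mathcal E\mu:=\chi\cdot(\mathcal D\mu,\mathcal T\mu)$. Integrating by parts in $a_S$, and taking $Z=\mathcal E\mu$ in (2.3), we obtain
$$\operatorname{Im}a_S(\phi,\phi)=k\|(\mathcal A\phi)^\infty\|^2,\qquad \operatorname{Im}a_T(\mu,\mu)=k\|(\mathcal D\mu)^\infty\|^2. \tag{2.4}$$
In particular, both forms have compact imaginary part.

**Lemma 2.1.** *The map $(\mu,p)\mapsto\mathcal E\mu+(p,\nabla p)$ is an isomorphism $X_\Gamma\times H_0^1(B)\to\mathbb W^B$. It transforms $b$ into a compact perturbation of the form $-a_T(\mu,\mu')+(p,p')_{H^1}$.*

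*Proof.* The jump map on $\mathbb W^B$ has the bounded right inverse $\mathcal E$, and its kernel is $\{(p,\nabla p):p\in H^1_0(B)\}$. This gives the isomorphism.

On $B$, the difference $\mathcal E\mu-(\mathcal D\mu,\mathcal T\mu)$ involves $\mathcal D\mu$ only away from $\Gamma$, so it depends compactly on $\mu$. By (2.3), the form $b(\mathcal E\mu,Z)+a_T(\mu,[Z])$ is therefore compact on $X_\Gamma\times\mathbb W^B$. As $b$ is Hermitian, this identifies three of its four blocks. The fourth follows from compactness of $H_0^1(B)\to L^2(B)$. ∎

**Lemma 2.2.** *If $X_\Gamma\ne\{0\}$, there is a weakly null sequence of unit vectors $\nu_m\in X_\Gamma$ with $\liminf\,(-\operatorname{Re}a_T(\nu_m,\nu_m))\ge1$.*

*Proof.* Take $0\ne\mu\in X_\Gamma$ and put $\mu_\xi:=e^{i\xi\cdot x}\mu\in X_\Gamma$. Let $\mathrm{av}_j$ denote the mean over $|\xi|\le2^j$, and let $\Pi_\eta$ be the projection orthogonal to $\eta$. If $\nu=\nabla u-F$, then $|\Pi_\eta\hat\nu(\eta)|\le|\hat F(\eta)|$. Hence $\|\mu_\xi\|_X^2\ge\int|\Pi_{\eta+\xi}\hat\mu(\eta)|^2\,d\eta$, and Fatou's lemma gives
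$$\liminf_j\mathrm{av}_j\|\mu_\xi\|_X^2\ge(1-1/n)\int|\hat\mu|^2>0 .$$

The mean $\mathrm{av}_j(1+|\eta+\xi|^2)^{-1}$ is at most $Cj4^{-j}$ for all $\eta$, and at most $C(1+|\eta|^2)^{-1}$ for $|\eta|\ge2^{j+1}$. Therefore
$$\mathrm{av}_j\|\mu_\xi\|^2_{H^{-1}}\le Cjt_j+o(1),\qquad t_j:=4^{-j}\int_{|\eta|\le2^{j+1}}|\hat\mu|^2 .$$
Since $\mu\in H^{-1}$, we have $\sum t_j<\infty$, so $\liminf jt_j=0$.

Normalising suitable $\mu_\xi$ now gives unit vectors $\nu_m\in X_\Gamma$ that tend to zero in $H^{-1}$. They are weakly null, and $\chi\mathcal D\nu_m\to0$ in $L^2$. By Lemma 2.1, $-a_T(\nu_m,\nu_m)=\|\mathcal E\nu_m\|^2+o(1)$. Finally, $\|\mathcal E\nu_m\|\ge\|\nu_m\|_X=1$. ∎

## 3. Formulating scattering problems on compact sets

**Definition 3.1 (Problem $\mathsf D(V)$).** Let $V\subset H^{-1}_\Gamma$ be a closed subspace. Given $g\in V^*$, find a radiating $v\in H^1_{\rm loc}(\mathbb R^n)$ with
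$$(\Delta+k^2)v\in V,\qquad \langle\chi v,\psi\rangle=g(\psi)\quad(\psi\in V).$$

**Definition 3.2 (Problem $\mathsf N(V)$).** Let $V\subset X_\Gamma$ be a closed subspace. Given $g\in V^*$, find $(v,F)\in\mathbb L_{\rm loc}$, with $v$ radiating, such that
$$\operatorname{div}F+k^2v=0\ \text{ in }\mathbb R^n,\qquad \nabla v-F\in V,\qquad\langle F,\nu\rangle=g(\nu)\quad(\nu\in V).$$

**Lemma 3.3.** *The solutions of $\mathsf D(V)$ are the potentials $\mathcal A\phi$ with $\phi\in V$ and $a_S(\phi,\cdot)=g$ on $V$. The solutions of $\mathsf N(V)$ are the pairs $(\mathcal D\mu,\mathcal T\mu)$ with $\mu\in V$ and $a_T(\mu,\cdot)=g$ on $V$.*

*Proof.* These are solutions by §2.2. Conversely, put $\phi:=-(\Delta+k^2)v$ in the first case. In the second put $\mu:=\nabla v-F$, so that $(\Delta+k^2)v=\operatorname{div}\mu$. Uniqueness of radiating solutions gives $v=\mathcal A\phi$ and $v=\mathcal D\mu$, respectively. ∎

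A problem is *well-posed* if it has exactly one solution for each $g\in V^*$. Continuous dependence on $g$ then follows from Lemma 3.3 and the open mapping theorem.

**Remark 3.4.** Suppose that $\Gamma\subset\Gamma_\infty$, and let $\delta_\infty$ be surface measure on $\Gamma_\infty$. Then $H^{-1}_\Gamma$ consists of the distributions $\phi\,\delta_\infty$, and $X_\Gamma$ of the distributions $\psi\,\mathbf n\,\delta_\infty$, with $\phi\in H^{-1/2}(\Gamma_\infty)$ and $\psi\in H^{1/2}(\Gamma_\infty)$ supported in $\Gamma$. Here $\mathbf n$ is the unit normal, and $\psi$ is the difference of the two traces of a function in $W^1(D)$. Under these identifications our forms and problems are those of [3].

An *incident field* is a solution $u^i$ of (1.1) in a neighbourhood of $\Gamma$. A *source* for it is a function $f\in C_0^\infty(D)$ with $\mathcal Af=u^i$ near $\Gamma$. One source is $-[\Delta,\chi]u^i$, where $\chi$ is a cut-off supported in that neighbourhood.

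**Definition 3.5 (Problem $\mathsf{SN}(V)$).** Given $u^i$, find a solution $(u^s,F^s)$ of $\mathsf N(V)$ with $g=-\langle\nabla u^i,\cdot\rangle$.

Put $U=(u,F):=(\mathcal Af+u^s,\nabla\mathcal Af+F^s)$. By (2.2), the problem is equivalent to requiring that $u$ be radiating, that $[U]\in V$, and that
$$b(U,Z)=(f,w)\quad\text{for all compactly supported }Z=(w,G)\in\mathbb W_V. \tag{3.1}$$
For $V=X_\Gamma$ this is the usual weak Neumann problem in $D$, with $U=0$ almost everywhere on $\Gamma$. We call it the *standard* sound-hard problem.

## 4. When are all the formulations well-posed?

With the convention $\inf\emptyset=\infty$, define
$$k_{\mathsf D}(\Gamma):=\inf_{0\ne u\in H^1_\Gamma}\frac{\|\nabla u\|}{\|u\|}.$$
If $|\Gamma|>0$ put $k_{\mathsf N}(\Gamma):=0$. If $|\Gamma|=0$ put
$$k_{\mathsf N}(\Gamma):=\lim_{\delta\downarrow0}\ \inf\Big\{\frac{\|\nabla u\|_{L^2(D)}}{\|u\|_{L^2(D)}}:\ 0\ne u\in W^1(D),\ u=0\text{ where }\operatorname{dist}(\cdot,\Gamma)>\delta\Big\}.$$
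This is an analogue of Persson's formula for the bottom of an essential spectrum.

Let $a$ be a bounded form on a Hilbert space. It is *coercive* if $|a(x,x)|\ge c\|x\|^2$ for some $c>0$. It is *essentially positive* if $\liminf\operatorname{Re}a(x_m,x_m)>0$ for every weakly null sequence of unit vectors. Equivalently, the essential spectrum of its real part lies in $(0,\infty)$. This property is preserved by isomorphisms and by compact perturbations.

**Lemma 4.1.** *Let $a$ have compact imaginary part.*

*(a) Suppose that $a$ is essentially positive, and that $\operatorname{Re}a(x,x)>0$ whenever $x\ne0$ and $\operatorname{Im}a(x,x)=0$. Then $a$ is coercive.*

*(b) Suppose that $a$ is not essentially positive, but $\liminf\operatorname{Re}a(x_m,x_m)>0$ for some weakly null sequence of unit vectors. Then $a$ is compact on some infinite-dimensional closed subspace.*

*Proof.* (a) Otherwise there are unit vectors $x_m\rightharpoonup x$ with $a(x_m,x_m)\to0$. Compactness gives $\operatorname{Im}a(x,x)=0$. Since
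$$a(x_m,x_m)=a(x,x)+a(x_m-x,x_m-x)+o(1),$$
essential positivity gives $\operatorname{Re}a(x,x)\le0$. So $x=0$, which contradicts essential positivity.

(b) The self-adjoint operator $H$ representing the real part has points $s\le0<t$ in its essential spectrum. Choose an orthonormal system $x_1,y_1,x_2,y_2,\dots$ with
$$\|(H-s)x_m\|+\|(H-t)y_m\|\le2^{-m}.$$
Put $e_m:=\sqrt t\,x_m+\sqrt{-s}\,y_m$. Up to an error $O(2^{-m})$, $He_m$ equals $s\sqrt t\,x_m+t\sqrt{-s}\,y_m$, which is orthogonal to every $e_l$. So the compression of $H$ to the closed span of the $e_m$ is Hilbert–Schmidt. ∎

**Lemma 4.2.** *The form $b$ is essentially positive on $\mathbb W^B$ if and only if $k<k_{\mathsf N}$. The same holds for $-a_T$ on $X_\Gamma$.*

*Proof.* By Lemma 2.1 it suffices to consider $b$. If $|\Gamma|>0$, the pairs $(u_m,0)$, with $u_m$ orthonormal in $L^2(\Gamma)$, show that $b$ is not essentially positive. So let $|\Gamma|=0$.

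If $k\ge k_{\mathsf N}$, there are $u_m\in W^1(D)$ with $\|u_m\|=1$, $\|\nabla u_m\|\le k+1/m$, and supports shrinking to $\Gamma$. They are weakly null, so $b$ is not essentially positive.

If $k<k'<k_{\mathsf N}$, choose a cut-off with $k'\|\chi u\|\le\|\nabla(\chi u)\|$ for all $u\in W^1(D)$. For a weakly null sequence $(u_m,F_m)$ in $\mathbb W^B$, Rellich's theorem gives $u_m\to0$ in $L^2(\{\chi<1\})$. Hence
$$k'\|u_m\|\le\|F_m\|+o(1), \tag{4.1}$$
which implies essential positivity. ∎

**Theorem 4.3.** *Let $\Gamma\subset\mathbb R^n$ be any scatterer and let $k>0$. The following are equivalent:*

*(i) $\mathsf N(V)$ is well-posed for every closed subspace $V\subset X_\Gamma$;*

*(ii) $a_T$ is coercive on $X_\Gamma$;*

*(iii) $k<k_{\mathsf N}(\Gamma)$.*

*The same equivalence holds with $\mathsf D(V)$, $H^{-1}_\Gamma$, $a_S$ and $k_{\mathsf D}$ in place of $\mathsf N(V)$, $X_\Gamma$, $a_T$ and $k_{\mathsf N}$. When these conditions hold, the norm of the density is at most $C\|g\|_{V^*}$, with $C$ independent of $V$.*

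*Proof.* In both cases (ii) implies (i) and the uniform bound, by Lemma 3.3 and the Lax–Milgram lemma.

Consider the sound-hard case. If $k<k_{\mathsf N}$, then $|\Gamma|=0$ and $-a_T$ is essentially positive. If $\operatorname{Im}a_T(\mu,\mu)=0$, then $(\mathcal D\mu,\mathcal T\mu)$ vanishes in $D$ by (2.4). It therefore vanishes almost everywhere, and its jump $\mu$ is zero. Lemma 4.1(a) gives (ii).

If $k\ge k_{\mathsf N}$, then $-a_T$ is not essentially positive, and in particular $X_\Gamma\ne\{0\}$. By Lemmas 2.2 and 4.1(b), $a_T$ is compact on some infinite-dimensional $V$. For this $V$, the problem $\mathsf N(V)$ is not well-posed.

In the sound-soft case we use [1, Lemma 3.3], extended to all $n\ge2$ in [4, Proposition 4.4]: there are a compact form $\tilde a$ and $c>0$ with $\operatorname{Re}(a_S-\tilde a)(\phi,\phi)\ge c\|\phi\|^2_{H^{-1}}$. Thus $a_S$ is essentially positive. If $\operatorname{Im}a_S(\phi,\phi)=0$, then $v:=\mathcal A\phi\in H^1_\Gamma$ by (2.4), and
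$$a_S(\phi,\phi)=\|\nabla v\|^2-k^2\|v\|^2 .$$
For $k<k_{\mathsf D}$, Lemma 4.1(a) therefore gives (ii).

If $k\ge k_{\mathsf D}$, the infimum defining $k_{\mathsf D}$ is attained at a real function $v_0$. Put $v:=e^{itx_1}v_0$ with $t^2=k^2-k_{\mathsf D}^2$, and $\phi:=-(\Delta+k^2)v$. Then $\phi\ne0$ and $a_S(\phi,\phi)=0$, so $\mathsf D(\mathbb C\phi)$ is not well-posed. ∎

**Corollary 4.4.** *For every screen, all the problems $\mathsf D(V)$ are well-posed for all $k$. All the problems $\mathsf N(V)$ are well-posed for all $k$ if and only if $\Gamma$ is a screen and $W^1(D\cap B)\to L^2(D\cap B)$ is compact. This holds for every screen contained in the boundary of a bounded $C^0$ open set, or in the Koch snowflake curve in $\mathbb R^2$.*

*Proof.* For a screen, $H^1_\Gamma=\{0\}$. The sequence in the proof of Lemma 4.2 shows that the embedding is not compact if $k_{\mathsf N}<\infty$, and (4.1) shows that it is compact if $k_{\mathsf N}=\infty$. In the last two cases, for large $B$, the boundary containing $\Gamma$ is a null set that divides $B$ into two open sets on which Rellich's theorem holds [9, Chapter V], [13]. ∎

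Corollary 4.4 contains the well-posedness theorem of [3] and the extension anticipated there. In all these cases, coercivity also makes every conforming Galerkin method uniquely solvable and quasi-optimal.

## 5. What survives above the threshold?

Now let $\Gamma$ be any scatterer and $V\subset X_\Gamma$ any closed subspace. Let $P_V$ be the orthogonal projection of $\mathbb L$ onto $\mathbb W_V$, and let $\iota(u,F):=u$. The self-adjoint operator $\iota P_V\iota^*$ has spectrum in $[0,1]$. It is injective, because $\iota\mathbb W_V$ contains $H^1(\mathbb R^n)$. So
$$\iota P_V\iota^*=(A+1)^{-1} \tag{5.1}$$
for a self-adjoint operator $A\ge0$ in $L^2(\mathbb R^n)$.

Explicitly, $Au=f$ means that for some $F$ we have $(u,F)\in\mathbb W_V$ and $(F,G)=(f,w)$ for all $(w,G)\in\mathbb W_V$. For $V=X_\Gamma$, $A$ is the direct sum of the Neumann Laplacian of $D$ and the zero operator on $L^2(\Gamma)$.

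In general $Au=-\Delta u$ in $D$, and the domain of $A$ contains the $H^2$ functions vanishing near $\Gamma$. Testing with $\chi\cdot Z$ shows that
$$A(\chi u)=\chi Au-[\Delta,\chi]u$$
for each cut-off $\chi$. Likewise, $(A-k^2)(\chi u)=\chi f-[\Delta,\chi]u$ for a solution of (3.1).

Write $R(z):=(A-z)^{-1}$ and $u_\epsilon:=R(k^2+i\epsilon)f$.

**Definition 5.1 (Limiting absorption solution).** Let $f$ be a source for $u^i$. If $u_\epsilon\to u$ in $L^2_{\rm loc}(D)$ as $\epsilon\downarrow0$, we call $u^s:=u-\mathcal Af$ the *limiting absorption solution*.

By elliptic regularity the convergence is then in $C^\infty(D)$. The function $(1-\chi)u_\epsilon$ is the free resolvent applied to data that converge in $C_0^\infty$. So $u^s$ is a radiating solution of (1.1) in $D$. If $\chi$ vanishes near $\operatorname{supp}f$, then, using (2.1),
$$\chi u_\epsilon=-R(k^2+i\epsilon)[\Delta,\chi]u_\epsilon,\qquad \alpha(u)=\lim_{\epsilon\downarrow0}\epsilon\|\chi u_\epsilon\|^2\ge0. \tag{5.2}$$
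We say that the solution *conserves energy* if $\alpha(u)=0$.

**Lemma 5.2.** *For every $k>0$, any solution of $\mathsf{SN}(V)$ is, in $D$, the limiting absorption solution, and it conserves energy.*

*Proof.* Let $U=(u,F)$ satisfy (3.1). Taking $Z=\chi\cdot U$, with $\chi=0$ near $\operatorname{supp}f$, gives $\alpha(u)=0$.

Choose cut-offs with $\chi_1=1$ near $\operatorname{supp}\chi_0$. Then $(1-\chi_1)u=\mathcal Ah$ for some $h\in C_0^\infty$, and both $h$ and $\mathcal Ah$ vanish near $\operatorname{supp}\chi_0$. With $z=k^2+i\epsilon$, let $y_\epsilon:=(-\Delta-z)^{-1}h$. The fundamental solution is analytic in the wavenumber, so $y_\epsilon=\mathcal Ah+O(\epsilon)$ locally in $C^1$. The function $v_\epsilon:=\chi_1u+(1-\chi_0)y_\epsilon$ tends to $u$ locally, and
$$(A-z)v_\epsilon=f-i\epsilon\chi_1u+[\Delta,\chi_0]y_\epsilon=f+O(\epsilon)\quad\text{in }L^2 .$$

Hence $v_\epsilon-u_\epsilon$ is bounded in $L^2$, and its weak limit points lie in $\ker(A-k^2)$. Square-integrable solutions of (1.1) in $D$ vanish, by Rellich's lemma. Interior regularity now gives $v_\epsilon-u_\epsilon\to0$ in $L^2_{\rm loc}(D)$. ∎

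Applied to sources for the zero incident field, Lemma 5.2 shows that Definition 5.1 does not depend on the choice of source.

The next lemma is a variant of the Birman–Entina theorem on boundary values of resolvents (see [21, Chapter 6]). We give a proof because §6 needs the uniform bound.

**Lemma 5.3.** *Let $A\ge0$ be a self-adjoint operator in $L^2(\mathbb R^n)$ or $L^2(B)$ that acts as $-\Delta$ in an open set $O$. Let $\rho\in C_0^\infty(O)$ be real, and put $M(z):=\rho(A-z)^{-1}\rho$. Then $M(\lambda):=\lim_{\epsilon\downarrow0}M(\lambda+i\epsilon)$ exists in operator norm for almost every $\lambda$, and*
$$\int_0^T\|M(\lambda)\|^{1/2}\,d\lambda\le C(\rho,O,T).$$

*Proof.* Let $\Pi$ be the spectral projection of $A$ for $[0,T+1]$. The contribution of $I-\Pi$ to $M$ is analytic near $[0,T]$, and bounded on $[0,T]$ by $\|\rho\|_\infty^2$.

Interior regularity gives $\|\rho\Pi h\|_{H^{2n+2}}\le C\|h\|$. Let $(e_l)_{l\in\mathbb Z^n}$ be the Fourier basis of an open cube containing $\operatorname{supp}\rho$. Then $\|\Pi\rho e_l\|\le C(1+|l|)^{-2n-2}$. So the matrix entries of $\rho\Pi(A-z)^{-1}\rho$ are Cauchy transforms of complex measures $\sigma_{ll'}$ whose total variations satisfy
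$$\sum_{l,l'}\|\sigma_{ll'}\|^{1/2}\le C.$$

We use two classical facts. The Cauchy transform of a finite measure $\sigma$ has vertical limits almost everywhere. Its vertical maximal function $\sigma^*$ satisfies $|\{\sigma^*>t\}|\le C\|\sigma\|/t$, and hence $\int_0^T(\sigma^*)^{1/2}\le C_T\|\sigma\|^{1/2}$. It follows that
$$\int_0^T\Big(\sum_{l,l'}\sigma_{ll'}^*\Big)^{1/2}d\lambda\le C .$$
The norm of a matrix is at most the sum of the moduli of its entries. The bound follows, and so does the convergence, by dominated convergence in $(l,l')$. ∎

**Theorem 5.4.** *Let $\Gamma$ be any scatterer and $V\subset X_\Gamma$ any closed subspace. There is a null set $\mathcal N\subset(0,\infty)$ such that, for $k\notin\mathcal N$, every incident field has a unique limiting absorption solution $u^s$. If $u^i$ solves (1.1) in an open set $O\supset\Gamma$ and $K\subset D$ is compact, then*
$$\|u^s\|_{L^2(K)}\le C\|u^i\|_{L^2(O)},$$
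*with $C$ independent of $u^i$. If $\mathsf{SN}(V)$ has a solution, that solution equals $u^s$ in $D$.*

*Proof.* Apply Lemma 5.3 to a sequence of functions $\rho\in C_0^\infty(D)$ equal to one on compact sets that exhaust $D$. Let $\mathcal N$ consist of the $k$ for which $k^2$ is exceptional for one of them. For the estimate use the source $f=-[\Delta,\chi]u^i$, which has fixed support and satisfies $\|f\|\le C\|u^i\|_{L^2(O)}$. The last assertion is Lemma 5.2. ∎

## 6. Limiting geometry principles

**Definition 6.1 (Approximating sequence).** Let $\Gamma_j$ be scatterers for which the standard sound-hard problem is solvable for all wavenumbers and incident fields. Examples are Lipschitz obstacles [20] and the screens with compact embedding in Corollary 4.4. We say that $(\Gamma_j)$ *approximates* $(\Gamma,V)$ in either of these cases:

- $\Gamma_1\supset\Gamma_2\supset\cdots$, $\bigcap\Gamma_j=\Gamma$ and $V=X_\Gamma$;
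- $\Gamma_1\subset\Gamma_2\subset\dots\subset\Gamma$ and $V$ is the closure of $\bigcup X_{\Gamma_j}$.

Let $u^i$ be an incident field on a fixed neighbourhood of $\Gamma$ that depends continuously on $k$, such as a plane wave of fixed direction. Let $u_j^s$ be the standard solution for $\Gamma_j$, and $u^s$ the limiting absorption solution for $(\Gamma,V)$. We regard these as functions of $k$ with values in $L^2_{\rm loc}(D)$.

**Theorem 6.2.** *Let $(\Gamma_j)$ approximate $(\Gamma,V)$, and let $E\subset(0,\infty)$ be bounded and measurable. Then $(u_j^s)$ converges in measure on $E$ if and only if $u^s$ conserves energy for almost every $k\in E$. In that case the limit is $u^s$.*

*Proof.* We use the variable $\lambda=k^2$, keeping the name $E$. Put $f:=-[\Delta,\chi]u^i$, which is a source for $\Gamma_j$ when $j$ is large. Let $u:=\mathcal Af+u^s$ and $u_j:=\mathcal Af+u_j^s$. Choose a cut-off $\chi_1$ supported in the interior of $\{\chi=1\}$. Let $\rho\in C_0^\infty(D)$ be any real function equal to one on the supports of $\nabla\chi$ and $\nabla\chi_1$.

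Define $M$ for $(\Gamma,V)$, and $M_j$ for $(\Gamma_j,X_{\Gamma_j})$, as in Lemma 5.3. For almost every $\lambda$ we have $Mf=\rho u$ and, by Lemma 5.2, $M_jf=\rho u_j$.

The projections $P_{X_{\Gamma_j}}$ converge monotonically, hence strongly, to $P_V$. By (5.1), $M_j(z)\to M(z)$ strongly for $\operatorname{Im}z>0$. These operators have non-negative imaginary part, and
$$\|(M+i)h\|^2-\|(M-i)h\|^2=4\operatorname{Im}(Mh,h). \tag{6.1}$$
So $C_j:=(M_j+i)^{-1}$ and $I-2iC_j$ are contractions, and $C_j(z)\to C(z):=(M(z)+i)^{-1}$ strongly. The boundary values of a uniformly bounded, convergent sequence of analytic functions converge weak-$*$. By density of simple functions,
$$C_jg\rightharpoonup Cg\quad\text{in }L^2(E;L^2),\quad\text{for every }g\in L^2(E;L^2). \tag{6.2}$$
By exhausting $E$, we may assume that the functions of $\lambda$ to which we apply (6.2) are bounded.

Suppose that $\alpha(u)=0$ almost everywhere on $E$, and let $h:=-[\Delta,\chi_1]u$. By (5.2) and (2.1), $Mh=\rho\chi_1u$ and $\operatorname{Im}(Mh,h)=0$. The function $\mathcal A(f-h)=(1-\chi_1)u$ vanishes near $\Gamma_j$ for large $j$. So Lemma 5.2 gives $M_j(f-h)=M(f-h)$. With $g:=(M+i)h$, we obtain
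$$\rho(u-u_j)=(M-M_j)h=(M_j+i)(C_jg-Cg). \tag{6.3}$$

By (6.1), $\|(I-2iC)g\|=\|g\|\ge\|(I-2iC_j)g\|$. Hence the convergence in (6.2) is strong for this $g$. By Lemma 5.3, the measure of $\{\lambda\in E:\|M_j(\lambda)\|>t\}$ tends to zero as $t\to\infty$, uniformly in large $j$. So (6.3) tends to zero in measure.

Conversely, suppose that $u_j\to\tilde u$ in measure. Then
$$C_j(\rho\tilde u+if)-f=C_j(\rho\tilde u-\rho u_j)\to0$$
in measure. By (6.2) and bounded convergence, $C(\rho\tilde u+if)=f$, that is, $\rho\tilde u=Mf$. Thus $\tilde u=u$. Along a subsequence, $u_j\to u$ in $C^\infty(D)$ for almost every $\lambda\in E$, and so $\alpha(u)=\lim\alpha(u_j)=0$. ∎

In particular, by Lemma 5.2, every approximating sequence gives convergence in measure on any bounded measurable set of wavenumbers where $\mathsf{SN}(V)$ is solvable. No uniform regularity of the $\Gamma_j$ is required.

## 7. A fractal example and two counterexamples

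In this section $V=X_\Gamma$.

### 7.1. A self-similar screen with a finite threshold

**Example 7.1 (Sierpinski pan pipes).** Let $\mathcal C\subset[0,1]^2$ be the Sierpinski carpet, and put
$$\mathcal P:=\{x\in[0,1]^3:x_3\le x_1\},\qquad \Gamma:=\{x\in\mathcal P:(x_1,x_2)\in\mathcal C\}.$$
The prism $\mathcal P$ splits into 27 copies of itself at scale $1/3$, three of which lie over the central square. Since $\mathcal C$ is symmetric under $x_1\mapsto1-x_1$, $\Gamma$ is the attractor of the similarities onto the other 24 copies. These satisfy the open set condition. The set $\Gamma$ is a screen, since the pipes over the holes of $\mathcal C$ are open at both ends.

*For this screen $k_{\mathsf N}=\pi$, and $\mathsf N(X_\Gamma)$ is well-posed if and only if $k<\pi$.*

To see this, let $u_m$ be weakly null in $\mathbb W^B$. Since $B\setminus\mathcal P$ is Lipschitz, $u_m\to0$ in $L^2(B\setminus\mathcal P)$, and its exterior trace tends to zero in $L^2(\partial\mathcal P)$. Almost every vertical line lies in $D$. On these lines use the inequality
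$$\|\phi\|_{L^2(0,L)}\le\pi^{-1}\|\phi'\|_{L^2(0,L)}+|\phi(0)|+|\phi(L)|\qquad(L\le1).$$
It gives $\pi\|u_m\|\le\|\nabla u_m\|+o(1)$, so $k_{\mathsf N}\ge\pi$ by Lemma 4.2.

Now let $k\ge\pi$. Choose square holes $Q_m$ of $\mathcal C$, of side $s_m\to0$, with $L_m:=\inf_{Q_m}x_1\to\pi/k$. Let $u_m:=s_m^{-1}\sin(\pi x_3/L_m)$ on $Q_m\times(0,L_m)$, and $u_m:=0$ elsewhere. These functions are weakly null in $W^1(D)$, and $\|u_m\|^2=L_m/2$. For a unit vector $w\in\mathbb W^B$, integration by parts gives
$$|b(u_m,w)|\le o(1)+Cs_m^{-1}\int_{Q_m}\big(|w(\cdot,0)|+|w(\cdot,L_m)|\big).$$

The last term is $O(s_m^{1/2})$. Indeed, moving the upper end to the face $x_3=x_1$ changes it by $O(s_m^{1/2})$, and the exterior trace of $w$ is bounded in $L^4(\partial\mathcal P)$. So the operator representing $b$ is not Fredholm. By Lemma 2.1, neither is the operator representing $a_T$. Lemma 3.3 and Theorem 4.3 now give both assertions.

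### 7.2. Chains of rooms

Let $(\beta_j)_{j\ge0}$ and $(\gamma_j)_{j\ge1}$ be bounded positive sequences with $\inf\beta_j>0$. Let $(\psi_j)_{j\ge0}$ be positive and exponentially decaying, with $\psi_0=1$ and
$$\gamma_j\psi_j=\beta_{j-1}\psi_{j-1}+\beta_j\psi_{j+1}\qquad(j\ge1). \tag{7.1}$$
Consecutive $\psi_j$ are then comparable. Let $\mathcal J$ be the Jacobi matrix on $\ell^2(\mathbb N)$ with diagonal entries $\gamma_j$ and off-diagonal entries $-\beta_j$, $j\ge1$. For a small scale $r>0$ put $r_j:=r\psi_j^{2/n}$. Constants below may depend on the sequences, but not on $r$ or $j$.

The *rooms* $Q_0,Q_1,\dots$ are axis-parallel cubes of side $r_j$, centred on a common vertical line. The top face of $Q_0$, called the *mouth*, lies in $\Gamma_\infty$, and $Q_{j+1}$ lies at distance $r_j$ below $Q_j$.

The *passage* $P_j$ is a coaxial box of height $r_j$ joining $Q_j$ to $Q_{j+1}$. Its sides in the directions $x_2,\dots,x_{n-1}$ have length $\frac12\min(r_j,r_{j+1})$. Its width in the direction $x_1$ is chosen so that its cross-section has area $r_jc_j$, where
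$$c_j:=\beta_j(r_jr_{j+1})^{n/2}.$$
This width is comparable to $r_j^3$.

The *chain* $\Omega$ is the interior of the union of the closed rooms and passages. Its *wall* is $\partial\Omega$ with the open mouth removed. The wall is a topological $(n-1)$-disc with the same rim as the mouth. It has diameter $O(r)$ and area $O(r^{n-1})$, and $|\Omega|=O(r^n)$.

Let $\Gamma_0:=[-1,1]^{n-1}\times\{0\}$. To *attach* a chain to $\Gamma_0$ is to replace its mouth by its wall. Attaching a sequence of chains that have disjoint closures, avoid the origin and shrink to it gives a null set homeomorphic to $\Gamma_0$. This is a screen, because a topological disc does not separate $\mathbb R^n$.

For $j\ge1$ let $v_j$ be the continuous function on $\Omega$ that equals $r_j^{-n/2}$ on $Q_j$, vanishes on the other rooms, and is affine in $x_n$ on each passage. Extended by zero, it lies in $W^1(D)$. The map $\mathcal Iy:=\sum_{j\ge1}y_jv_j$ is bounded from $\ell^2$ to $W^1(D)$. For $u\in W^1(\Omega)$ and $j\ge0$ put
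$$y_j=y_j(u):=r_j^{-n/2}\int_{Q_j}u,\qquad\text{so that}\quad|y_j|\le\|u\|_{L^2(Q_j)}.$$

**Lemma 7.2.** *For $j\ge1$,*
$$(\nabla u,\nabla v_j)=\gamma_jy_j-\beta_{j-1}y_{j-1}-\beta_jy_{j+1}+\ell_j(u),\qquad (u,v_j)=y_j+\ell_j'(u),$$
*where $\ell_j$ and $\ell_j'$ are functionals on $W^1(\Omega)$ of norm at most $Cr_j^{3/4}$. They depend only on the part of $\Omega$ from $Q_{j-1}$ to $Q_{j+1}$. Also, for $j\ge0$, with $C_n$ depending only on $n$,*
$$\|u\|_{L^2(Q_j\cup P_j)}\le C_n\big(|y_j|+r_j\|\nabla u\|_{L^2(Q_j\cup P_j)}\big). \tag{7.2}$$

*Proof.* Let $p_j$ be the mean of $u$ over $Q_j$, and let $p_j^+$ and $p_j^-$ be its means over the upper and lower ends of $P_j$. Then
$$r_j^{n/2}(\nabla u,\nabla v_j)=c_j(p_j^+-p_j^-)+c_{j-1}(p_{j-1}^--p_{j-1}^+). \tag{7.3}$$

Rescale $Q_j$ to a unit cube. The end of $P_j$ becomes a slit whose width is comparable to $r_j^2$ and whose other sides are comparable to one. On each $(x_1,x_n)$-section, the trace map is bounded from $W^1$ of the square into $L^8$ of an edge. Hölder's inequality, averaging over the sections, and Poincaré's inequality give
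$$|p_j^+-p_j|\le C(r_j^2)^{-1/8}\,r_j^{1-n/2}\|\nabla u\|_{L^2(Q_j)}.$$
The same bound holds for $p_{j-1}^--p_j$.

Replace the means over the ends in (7.3) by the means over the rooms. Since $c_{j-1}+c_j=\gamma_jr_j^n$ by (7.1), this gives the first formula. The second follows from $|P_j|\le Cr_j^{n+2}$. Finally, (7.2) follows from the Poincaré and trace inequalities in $Q_j$ and vertical integration in $P_j$. ∎

### 7.3. A screen with no finite-energy solutions

**Theorem 7.3.** *Let $n\ge2$ and $\delta>0$. There is a screen $\Gamma$, homeomorphic to $\Gamma_0$, equal to $\Gamma_0$ outside $B_\delta$, and with $\mathcal H^{n-1}(\Gamma)\le\mathcal H^{n-1}(\Gamma_0)+\delta$, that has the following properties.*

*(a) For every $k>0$, and every incident field that is not identically zero near $\Gamma$, the standard sound-hard problem has no solution.*

*(b) For almost every direction of plane wave incidence, the limiting absorption solution has $\alpha(u)>0$ for almost every $k$. For these directions, the solutions for any approximating sequence diverge for almost every $k$.*

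*Proof.* For each $N\in\mathbb N$ choose $q\in(0,1)$ with $q+q^{-1}\le2+N^{-4}/2$. Chains of *type $N$* are those with
$$\beta_j=N^2,\qquad\gamma_j=N^2(q+q^{-1}),\qquad\psi_j=q^j .$$
Choose disjoint closed $(n-1)$-cubes $S_N\subset\Gamma_0\cap B_{\min(\delta,1/N)}$ that avoid the origin. Divide $S_N$ into cells of side $2r$, and attach a chain of type $N$ and scale $r$ at the centre of each cell. The added area is at most $C_N\mathcal H^{n-1}(S_N)$, whatever $r$ is. We take $S_N$ so small that this is at most $2^{-N}\delta$. It remains to choose $r=r(N)$, which will in particular be so small that the chains lie in $B_{\min(\delta,1/N)}$.

(a) Let $m\le N$ and $k\in[1/N,N]$. Let $u\in W^1(D\cap B_{1/m})$ have norm at most one, and satisfy the homogeneous weak Neumann problem for test functions compactly supported in $B_{1/m}$. In each chain $\Omega$ of type $N$, testing with $v_j$ and using Lemma 7.2 gives
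$$y_{j+1}+y_{j-1}-2y_j\cos\vartheta=e_j,\qquad|e_j|\le C_Nr_j^{3/4}\|u\|_{W^1(\Omega)},$$
where $2\cos\vartheta=q+q^{-1}-k^2/N^2\in[1,2-N^{-4}/2]$.

Multiply by $\sin j\vartheta$ and sum over $j\ge1$. Since $y_j\to0$, the left side telescopes to $y_0\sin\vartheta$. Hence
$$|y_0|\le C_Nr^{3/4}\|u\|_{W^1(\Omega)}.$$
Let $Q'$ be the cube of side $2r$ standing on the cell. The trace and Poincaré inequalities bound the integral of $|u|^2$ over the upper side of the cell by
$$C\big(r^{-1}|y_0|^2+r\|\nabla u\|^2_{L^2(Q'\cup Q_0)}\big).$$
Summing over the cells, we find that the upper trace satisfies
$$\int_{S_N}|u|^2\le C_Nr^{1/2}. \tag{7.4}$$

Let $B'$ be the ball concentric with $S_N$ whose diameter is the side of $S_N$, and let $\varphi\in C_0^\infty(B')$. Test with the function that equals $\varphi$ in the upper half-space and in the chains of type $N$, and is zero elsewhere. These chains have total volume $O(r)$, so
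$$\Big|\int_{x_n>0}(\nabla u\cdot\nabla\varphi-k^2u\varphi)\Big|\le C_Nr^{1/2}\|\varphi\|_{C^1}. \tag{7.5}$$

Let $B^+_{1/m}$ be the upper half-ball. We claim that, for small $r$, every solution of (1.1) in $B^+_{1/m}$ with $k\in[1/N,N]$ and $W^1$ norm at most one that satisfies (7.4) and (7.5) also satisfies
$$\|u\|_{L^2(B^+_{1/m})}\le1/N. \tag{7.6}$$
Otherwise, letting $r\to0$ and using Rellich's theorem, we obtain a non-zero solution for which the left sides of (7.4) and (7.5) vanish. Its extension by zero solves (1.1) in $B'$, which contradicts analyticity. We fix $r(N)$ so that (7.6) holds for all $m\le N$. This choice does not depend on the chains of other types.

Now suppose that the standard problem has a solution for some $k$ and $u^i$. For some $m$, a non-zero multiple of the total field satisfies (7.6) for all large $N$. So the total field vanishes in $B^+_{1/m}$. Let $O$ be a connected open neighbourhood of $\Gamma$ in which $u^i$ solves (1.1). Since $O\cup D=\mathbb R^n$, the Mayer–Vietoris sequence shows that $O\cap D$ is connected. Thus $u^s=-u^i$ in $O\cap D$, and $u^s$ extends to an entire radiating solution. Hence $u^s=0$, and $u^i=0$ in $O$.

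(b) Let $A^B$ be the operator defined as in (5.1) from $\mathbb W^B$. It has a Neumann condition on $\Gamma$ and a Dirichlet condition on $\partial B$. Fix one chain of type $N$. By Lemma 7.2, the columns of $A^B\mathcal I-\mathcal I\mathcal J$ have summable norms in $(\mathbb W^B)^*$. So
$$(A^B+1)^{-1}\mathcal I-\mathcal I(\mathcal J+1)^{-1}:\ell^2\to L^2(B)$$
is trace class. The same lemma shows that $\mathcal I^*\mathcal I-I$ is compact, when $\mathcal I$ is regarded as a map into $L^2$.

Pearson's theorem [18, Theorem XI.7] states that if $H_1,H_2$ are self-adjoint, $\mathcal I$ is bounded and $H_2\mathcal I-\mathcal IH_1$ is trace class, then $e^{itH_2}\mathcal Ie^{-itH_1}$ converges strongly, as $t\to\infty$, on the absolutely continuous subspace of $H_1$. Apply it to the two resolvents. The limit intertwines them, and it is isometric because $\mathcal I^*\mathcal I-I$ is compact. The matrix $\mathcal J$ is unitarily equivalent to multiplication by $\lambda$ on $L^2$ of an interval containing $[N^{-2},N^2]$. As $N$ is arbitrary, every subset of $(0,\infty)$ of positive measure carries absolutely continuous spectrum of $A^B$.

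Take a countable subset of $C_0^\infty(D\cap B)$ that is dense in $L^2(B)$. For almost every $\lambda=k^2$, one of its elements $\phi$ has positive spectral density at $\lambda$. So $w_\epsilon:=(A^B-\lambda-i\epsilon)^{-1}\phi$ satisfies $\epsilon\|w_\epsilon\|^2\to c>0$. By Lemma 5.3 we may also assume that $w_\epsilon\to w$ in $C^\infty(D\cap B)$, and that $k$ is outside the null set constructed in Theorem 5.4. The $w_\epsilon$ remain bounded in $L^2$ near $\partial B$, by the energy estimate in a shell whose first Dirichlet eigenvalue exceeds $\lambda$.

Let $\chi$ be a cut-off supported in $B\setminus\operatorname{supp}\phi$. As in (5.2), $\chi w=\lim R(\lambda+i\epsilon)f$ for the source $f=-[\Delta,\chi]w$, and
$$\alpha(\chi w)=\lim\epsilon\|\chi w_\epsilon\|^2=c>0.$$

At such a wavenumber, $\alpha(u)$ is therefore a non-zero quadratic form in $u^i$. It is non-negative by (5.2), and continuous by Theorem 5.4. Since $D$ is connected, Runge's theorem shows that each incident field is a uniform limit, near $\Gamma$, of linear combinations of plane waves. So the form cannot vanish on all plane waves. Its value on a plane wave is real-analytic in the direction, and is therefore positive for almost every direction. Fubini's theorem gives the first assertion of (b), and Theorem 6.2 gives the second. ∎

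### 7.4. Every null set can be exceptional

We use two classical theorems on bounded analytic functions in the unit disc. Lusin's theorem states that for each null subset of the circle there is such a function with no radial limit at any point of the subset. Lindelöf's theorem states that if such a function has a limit along a curve ending at a boundary point, then it has a radial limit there. See [8, Chapter 2], and [15] for a sharp form of the first.

**Theorem 7.4.** *Let $n\ge2$ and let $\mathcal N\subset(0,\infty)$ have measure zero. There is a screen of finite area, homeomorphic to $\Gamma_0$, such that for every $k\in\mathcal N$ some incident field has no limiting absorption solution.*

*Proof.* **Step 1: the Jacobi matrices.** For $\kappa\in\{4^p:p\in\mathbb Z\}$, the map $z=\kappa(3-\zeta-\zeta^{-1})$ takes the unit disc conformally onto the complement of the *band* $[\kappa,5\kappa]$ in the Riemann sphere. By Lusin's theorem there is an analytic $h$ with $|h|\le1$ that has no radial limit at any point corresponding to some $k^2\in(\kappa,5\kappa)$ with $k\in\mathcal N$. Write $h=h_1+ih_2$, where $h_1,h_2$ have real Taylor coefficients. Then $|h_s|\le1$. For $s=1,2$ put
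$$m(z):=\kappa^{-1}\zeta\big(1+\tfrac14\zeta(1-\zeta^2)h_s(\zeta)\big).$$

This function is bounded, real on the real axis outside the band, and asymptotic to $-1/z$ at infinity. At almost every $\zeta=e^{i\vartheta}$ with $0<\vartheta<\pi$, the value of $\kappa\operatorname{Im}m$ lies between $\frac12\sin\vartheta$ and $\frac32\sin\vartheta$. So $m(z)=\int(t-z)^{-1}d\sigma(t)$, where the probability measure $\sigma$ lies between $\frac12$ and $\frac32$ times the semicircle law of the band.

Let $\mathcal J$ be the Jacobi matrix of $\sigma$, with off-diagonal entries $-\beta_j<0$, and let $p_1,p_2,\dots$ be the corresponding orthonormal polynomials. The product $\beta_1\cdots\beta_j$ is the least $L^2(\sigma)$ norm of a monic polynomial of degree $j$. Comparison with the semicircle law gives $\beta_j\ge\kappa/\sqrt3$.

Let $(\psi_j)_{j\ge1}$ be the first column of
$$\mathcal J^{-1}=\sum_{l\ge0}(5\kappa)^{-l-1}(5\kappa-\mathcal J)^l.$$
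The matrix $5\kappa-\mathcal J$ is tridiagonal, has non-negative entries, and has norm at most $4\kappa$. So $\psi_j$ is positive and decays exponentially. With $\beta_0=\psi_0=1$ it satisfies (7.1), and these data define a chain.

Put $\theta_j:=\min(1,\psi_j^{1/(2n)})$ and $\Theta:=\operatorname{diag}(\theta_j)$. Expansion in Chebyshev polynomials of the second kind gives $|p_j(z)|\le Cj^{3/2}|\zeta|^{-j}$. Hence $\pi(z):=(\theta_jp_j(z))_{j\ge1}$ is an analytic $\ell^2$-valued function near the band. By the spectral theorem,
$$\Theta(\mathcal J-z)^{-1}\Theta=\int\frac{\pi(t)\pi(t)^{\mathsf T}}{t-z}\,d\sigma(t)=m(z)\,\pi(z)\pi(z)^{\mathsf T}+\mathcal G_0(z), \tag{7.7}$$
with $\mathcal G_0$ analytic near the band.

**Step 2: the screen.** Enumerate the pairs $(\kappa,s)$ by $\nu\in\mathbb N$. Fix disjoint closed balls in $B_1\setminus\{0\}$ that are centred on $\Gamma_0$ and shrink to the origin. Attach the $\nu$th chain at the centre of the $\nu$th ball, with a scale $r$ to be chosen.

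Let $\Lambda_z$ be the exterior Dirichlet-to-Neumann map of $\Delta+z$ on $\partial B$. On $H:=W^1(D\cap B)$ put
$$b_z(u,v):=(\nabla u,\nabla v)-z(u,v)-\langle\Lambda_zu,v\rangle,$$
and use $b_{-1}$ as the inner product. It is standard that $\Lambda_z-\Lambda_{-1}:H^{1/2}(\partial B)\to H^{-1/2}(\partial B)$ is compact, and converges in norm as $z=k^2+i\epsilon\to k^2$.

In Lemma 7.2, include the term $-\beta_0y_0$ in $\ell_1$. Comparing $Q_0$ with its mirror image, and using the Sobolev embedding in the upper half of $B$, we see that $\|u\|_{L^2(Q_0)}=o(1)\|u\|_H$ as $r\to0$. Also $r_j^{3/4}\le Cr^{3/4}\theta_j^3$, and $\ell_j(v_l)=\ell'_j(v_l)=0$ for $|j-l|>2$. We can therefore choose $r$ so small that the $\nu$th chain lies well inside its ball, has wall area at most $2^{-\nu}$, satisfies $|y_0(u)|\le2^{-\nu}\|u\|_H$, and has
$$\sum_j\frac{\|\ell_j\|+\|\ell_j'\|}{\theta_j}+\sum_{j,l}\frac{|\ell_j(v_l)|+|\ell_j'(v_l)|}{\theta_j\theta_l}\le2^{-\nu}. \tag{7.8}$$

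We need one more condition on $r$. From each point below $\Gamma_\infty$ and outside $\overline\Omega$, some horizontal coordinate ray avoids $\overline\Omega$. Integration along these rays, within the $\nu$th ball, gives
$$\|u\|^2_{L^2(Q\setminus\Omega)}\le C_\nu t\|u\|_H^2 \tag{7.9}$$
for each axis-parallel cube $Q$ of small side $t$ that lies below $\Gamma_\infty$ and meets $\overline\Omega$. We choose $r$ so that the chain lies in such a cube $Q^{(\nu)}$, with $C_\nu t\le2^{-\nu}$.

From now on $\mathcal J$, $\Theta$, $\mathcal I$ and $y(u)=(y_j(u))_{j\ge1}$ denote direct sums over all the chains. Let
$$H_0:=\{w\in H:y(w)=0\}.$$

The embedding $H_0\to L^2(B)$ is compact. Inside the chains this follows from (7.2) and the bound on $y_0$. Outside them, Rellich's theorem applies away from the tips of the chains and the origin. Mass cannot concentrate at a tip, or in the cubes $Q^{(\nu)}$ with $\nu$ large, by (7.9). Integration along vertical lines excludes concentration at the origin outside those cubes.

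**Step 3: reduction to a Fredholm equation.** For finitely supported $y'$, Lemma 7.2 gives
$$b_z(u,\mathcal Iy')=((\mathcal J-z)y(u),y')+\sum(\ell_j-z\ell_j')(u)\,\overline{y_j'}, \tag{7.10}$$
where the sum runs over all chains and all $j\ge1$. Let $Y$ be the form domain of $\mathcal J$. Taking $z=-1$ and $u=\mathcal Iy'$ shows that $\mathcal I:Y\to H$ is bounded. For general $u$, the same identity then shows that $y(u)\in Y$. So every $u\in H$ can be written uniquely as $\mathcal Iy+w$, with $y\in Y$ and $w\in H_0$. Associate with it the vector
$$\xi:=(\Theta y,w)\in\mathscr H:=\ell^2\oplus H_0 .$$

By (7.8), (7.10) and the compactness just proved,
$$b_z(\mathcal Iy+w,\mathcal Iy'+w')=((\mathcal J-z)y,y')+(w,w')_H+(K_z\xi,\xi')_{\mathscr H}.$$
Here $K_z$ is a compact operator on $\mathscr H$, and it converges in norm to an operator $K$ as $z=k^2+i\epsilon\to k^2$.

For an arbitrary $\xi=(\xi_1,w)\in\mathscr H$, put $L\xi:=\mathcal I\Theta^{-1}\xi_1+w$. This sum is locally finite in $D$. The map $L:\mathscr H\to L^2_{\rm loc}(D\cap B)$ is continuous, and taking means over the rooms shows that it is injective. Each $f\in C_0^\infty(D\cap B)$ thus defines a vector $\tilde f\in\mathscr H$ by $(\tilde f,\xi)_{\mathscr H}=(f,L\xi)$, and these vectors are dense in $\mathscr H$.

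The function $u_\epsilon=R(z)f$ satisfies $b_z(u_\epsilon,v)=(f,v)$ for all $v\in H$. Its vector $\xi_\epsilon$ therefore solves
$$\xi_\epsilon=\mathcal G(z)(\tilde f-K_z\xi_\epsilon),\qquad\mathcal G(z):=\Theta(\mathcal J-z)^{-1}\Theta\oplus I. \tag{7.11}$$

**Step 4: failure of limiting absorption.** Let $k\in\mathcal N$. Finitely many bands contain $k^2$, and the others stay at positive distance from it. At least one band contains $k^2$ in its interior. By Lindelöf's theorem, one of the two functions $m$ of that band has no limit as $z=k^2+i\epsilon\to k^2$. Each function $m$ is bounded. So, by (7.7), there are two sequences $\epsilon\to0$ along which $\mathcal G(z)$ converges in norm, to limits $\mathcal G'$ and $\mathcal G''$ whose difference has finite, non-zero rank.

Suppose that $u_\epsilon\to u$ in $L^2_{\rm loc}(D)$ for a given $f$. Then $\xi_\epsilon$ is bounded along both sequences. Otherwise (7.11) and compactness would give a subsequence of $\xi_\epsilon/\|\xi_\epsilon\|$ converging to a unit vector in $\ker L$.

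By compactness again, both sequences have limit points. These coincide, since each equals $\xi:=L^{-1}u$. The vector $\eta:=\tilde f-K\xi$ then satisfies $\mathcal G'\eta=\xi=\mathcal G''\eta$. Consequently
$$\tilde f\in(I+K\mathcal G')\ker(\mathcal G'-\mathcal G'').$$

The right side is the image of a closed subspace of finite positive codimension under a Fredholm operator of index zero. It is therefore a closed proper subspace of $\mathscr H$, and it does not depend on $f$. Since the vectors $\tilde f$ are dense, one of them lies outside it. For that $f$, the incident field $\mathcal Af$ has no limiting absorption solution. ∎
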